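\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W_1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conditional McKean--Vlasov jump diffusions via comparison]
{Ergodicity of conditional McKean--Vlasov jump diffusions via pathwise comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the Wasserstein contraction stated by Bao, Liu and Wang for one-dimensional McKean--Vlasov equations with idiosyncratic and common jump noise. The proof uses the order of the real line, a comparison lemma for ordinary differential equations, and the reversal of finitely many jumps. It needs no particle system and no propagation of chaos.

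We obtain the contraction for all their drifts when one of the two noises satisfies their small-jump condition by itself, and for all their noises when the drift has a regular spatial derivative. In the remaining case we fall short of their statement: the contraction is proved only up to an additive error, which is exponentially small in the inverse strength of the interaction.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}
A McKean--Vlasov equation describes a typical member of a large population whose members interact through their distribution. If some shocks hit the whole population, this distribution stays random: it is the law of one member conditioned on the common shocks \cite{CD}. Ergodicity then becomes a question about a measure-valued process.

Let $L^0$ and $L^1$ be symmetric pure jump L\'evy processes on $\R$, carried by filtered probability spaces $(\Omega^j,\mathscr F^j,(\mathscr F^j_t)_{t\ge0},\PP^j)$, $j=0,1$. Their L\'evy measures are assumed to satisfy $\int(|z|\wedge z^2)\,\nu_j(\dd z)<\infty$, so that $\E\sup_{s\le t}|L^j_s|<\infty$ for all $t$. On the product space we consider
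\begin{equation}\label{SDE}
\dd X_t=b(X_t,\mu_t)\,\dd t+\dd L^1_t+\dd L^0_t,\qquad \mu_t=\mathscr L_{X_t|\mathscr F^0_t}.
\end{equation}
Thus $\mu_t(\omega^0)$ is the law of $X_t(\omega^0,\cdot)$ under $\PP^1$. Solutions are adapted and c\`adl\`ag, and $\E|X_t|$ is locally bounded. In the notation of \cite{BLW}, the idiosyncratic noise is $L^1=\sigma Z$ and the common noise is $L^0=\sigma_0Z^0$.

For Brownian noises, the long-time behaviour of $(\mu_t)_{t\ge0}$ is studied in \cite{BW,DTM,Maillet}. Bao, Liu and Wang \cite{BLW} treat \eqref{SDE}. They pass to an interacting particle system, couple it to independent copies by an approximate reflection, remove the approximation by tightness and a martingale problem, and return to \eqref{SDE} by conditional propagation of chaos. Particle systems and approximate reflection are also the tools of the recent work \cite{ZS} on the Brownian case. Here we argue on \eqref{SDE} directly.

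\subsection{Main result}
Let $\mathscr P_1$ be the set of probability measures on $\R$ with finite first moment, equipped with the $L^1$-Wasserstein distance $\W$. Put
\[
F_j(r)=\int_{\{|z|<r/2\}}z^2\,\nu_j(\dd z),\qquad j=0,1.
\]
Our standing assumptions are the following.
\begin{enumerate}\it
\item[{\rm({\bf H})}] There are $\lambda_1,\lambda_2>0$, $\lambda_3\ge0$ and $\ell_0\ge1$ such that, for $x\in\R$ and $m,\bar m\in\mathscr P_1$,
\begin{gather*}
b(x+r,m)-b(x,m)\le\begin{cases}\lambda_1r,&0\le r\le\ell_0,\\ -\lambda_2r,&r>\ell_0,\end{cases}\\
|b(x,m)-b(x,\bar m)|\le\lambda_3\W(m,\bar m).
\end{gather*}
\item[{\rm({\bf N})}] $\displaystyle\int_0^{2\ell_0}\frac{r\,\dd r}{F_0(r)+F_1(r)}<\infty$.
\end{enumerate}
For the exact contraction we need \emph{one} of two further conditions.
\begin{enumerate}\it
\item[{\rm({\bf N}$'$)}] $\displaystyle\int_0^{2\ell_0}\frac{r\,\dd r}{F_j(r)}<\infty$ for $j=0$ or for $j=1$.
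\item[{\rm({\bf R})}] The derivative $b'=\partial_xb$ exists and is continuous on $\R\times\mathscr P_1$, and there is a nondecreasing $\varpi:[0,\infty)\to[0,\infty]$ with $\varpi(0+)=0$ such that
\[
|b'(x,m)-b'(y,m)|\le\varpi(|x-y|)\,\big(1+|b'(y,m)|\big),\qquad x,y\in\R,\ m\in\mathscr P_1.
\]
\end{enumerate}

\begin{remark}
Assumption ({\bf H}) is $({\bf H}_1)$ of \cite{BLW} without the continuity requirement. Assumption ({\bf N}) is their $({\bf H}_3)$ without the three sign conditions on derivatives. Their assumption $({\bf H}_2)$ on empirical measures is not needed.

Condition ({\bf N}$'$) follows from ({\bf N}) as soon as one of $F_0,F_1$ is bounded by a multiple of the other near zero. It also holds whenever one L\'evy measure dominates a stable one near zero, whatever the other may be. In particular, it covers the example given in \cite{BLW}.
\end{remark}

Denote by $\mathcal W_1$ the $L^1$-Wasserstein distance between probability measures on $(\mathscr P_1,\W)$.

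\begin{theorem}\label{thm}
Assume {\rm({\bf H})} and {\rm({\bf N})}. There are constants $C,\lambda_0^*,\lambda_3^*,\gamma>0$, depending only on $\lambda_1,\lambda_2,\ell_0,\nu_0,\nu_1$, with the following properties. Let $\lambda_3\in[0,\lambda_3^*]$, and let $(\mu_t)_{t\ge0}$ and $(\bar\mu_t)_{t\ge0}$ be the conditional laws of two solutions of \eqref{SDE}.
\begin{enumerate}
\item[{\rm(i)}] Under {\rm({\bf N}$'$)},
\begin{equation}\label{main}
\mathcal W_1(\mathscr L_{\mu_t},\mathscr L_{\bar\mu_t})\le C\e^{-\lambda_0^*t}\,\mathcal W_1(\mathscr L_{\mu_0},\mathscr L_{\bar\mu_0}),\qquad t\ge0.
\end{equation}
\item[{\rm(ii)}] Under {\rm({\bf R})}, \eqref{main} holds with $\lambda_3^*$ depending also on $\varpi$.
\item[{\rm(iii)}] With neither condition, \eqref{main} holds after adding $C\e^{-\gamma/\lambda_3}$ to the right-hand side. This term is read as zero if $\lambda_3=0$.
\end{enumerate}
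\end{theorem}

\begin{remark}
(1) \emph{What is not proved.} Theorem 1.2 of \cite{BLW} asserts \eqref{main} without ({\bf N}$'$) or ({\bf R}). We do not recover it when both fail. This requires $F_0/F_1$ to have lower limit $0$ and upper limit $\infty$ at zero; see Example \ref{exa}.

(2) \emph{Status of that case.} We could not settle it by the argument of \cite{BLW} either. In their Section 2.3, particle $i$ reflects a common jump when its size is below a threshold depending on $i$. One common jump can therefore move two particles in opposite directions, which never happens in the interacting system. For this reason we cannot verify that the limit in their Proposition 2.5 is a coupling. The generator displayed in its proof lets a common jump move only one coordinate.
\end{remark}

\begin{remark}
(1) \emph{Borrowed ideas.} Reflecting the jumps that are small compared with the current distance goes back to \cite{Wang}, and is used in \cite{BLW,LMW}. The concave test function is of the type used in \cite{CW,Eberle}. Domination by an autonomous scalar process appears, for instance, in \cite{EZ}. It is also known that the synchronous coupling attains the $\W$-contraction rate of a diffusion on the line; see \cite[Section 1.2]{Mon}. Treating a weak interaction as a perturbation is standard without common noise \cite{EGZ,LMW}.

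(2) \emph{The additional step.} We drive the two conditional laws by the same common noise. Reflection serves only to estimate the mean of one tagged particle, so it need not suit the whole population at once. Reflecting the common noise does disturb the conditional law, and comparison bounds the disturbance from one side only. That is enough, because the disturbance has mean zero.
\end{remark}

Section \ref{sec2} contains the comparison lemma and the reflection of the noise. Theorem \ref{thm} is proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}

We assume ({\bf H}) throughout. Until the last paragraph of Section \ref{sec3}, we also assume that $b$ is continuous. Let $\kappa(r)=\lambda_1r$ on $[0,\ell_0]$ and $\kappa(r)=-\lambda_2r$ on $[2\ell_0,\infty)$, and interpolate linearly in between. Then $\kappa$ is Lipschitz and
\begin{equation}\label{kappa}
b(x+r,m)-b(x,m)\le\kappa(r)\le\lambda_1r,\qquad r\ge0.
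\end{equation}

\subsection{Pathwise comparison}
Let $w$ be a c\`adl\`ag path with $w_0=0$, and let $(m_t)$ be a measurable path in $\mathscr P_1$ with locally integrable first moment. The equation
\begin{equation}\label{ODE}
y_t=x+\int_0^tb(y_s,m_s)\,\dd s+w_t
\end{equation}
is an ordinary differential equation for $y-w$. Carath\'eodory's theorem gives a local solution, which is unique and global by \eqref{kappa}.

\begin{lemma}\label{comp}
Let $y$ and $\bar y$ solve \eqref{ODE} with data $(x,(m_t),w)$ and $(\bar x,(\bar m_t),\bar w)$, and set
\[
I_t=\lambda_3\int_0^t\e^{\lambda_1(t-s)}\W(m_s,\bar m_s)\,\dd s.
\]
Let $R\ge0$ be a path with $R_0\ge x-\bar x$ such that $R-(w-\bar w)$ is absolutely continuous, with derivative at least $\kappa(R)$ almost everywhere. Then
\begin{equation}\label{onesided}
y_t-\bar y_t\le R_t+I_t.
\end{equation}
In particular, $y_t$ is nondecreasing in $x$, and
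\begin{equation}\label{lip}
|y_t-\bar y_t|\le\e^{\lambda_1t}\Big(|x-\bar x|+2\sup_{s\le t}|w_s-\bar w_s|\Big)+I_t.
\end{equation}
\end{lemma}

\begin{proof}
The function $h=y-\bar y-R$ is absolutely continuous and $h_0\le0$. By \eqref{kappa}, for almost every $t$ with $h_t>0$,
\begin{align*}
h_t'&\le\big[b(y_t,m_t)-b(\bar y_t+R_t,m_t)\big]+\big[b(\bar y_t+R_t,m_t)-b(\bar y_t,m_t)-\kappa(R_t)\big]\\
&\quad+\big[b(\bar y_t,m_t)-b(\bar y_t,\bar m_t)\big]\\
&\le\lambda_1h_t+\lambda_3\W(m_t,\bar m_t).
\end{align*}
Gr\"onwall's inequality for $h^+$ gives \eqref{onesided}. Monotonicity is the case $R=0$. For \eqref{lip}, let $S$ be the supremum there, take $R_s=w_s-\bar w_s-S+\e^{\lambda_1s}(|x-\bar x|+2S)$ on $[0,t]$, and then exchange the two solutions.
\end{proof}

Fix $m\in\mathscr P_1$ and a path $w^0$. In \eqref{ODE}, take $w=w^0+L^1$, and let $x$ be random with law $m$, independent of $L^1$. By \eqref{lip}, Picard iteration of the map $(m_t)\mapsto(\mathscr L_{y_t})$ converges to its unique fixed point, which we denote by $\Phi_t(m,w^0)$. For $x\in\R$ and a second path $w^1$, let $\phi_t(x,m,w^0,w^1)$ solve \eqref{ODE} with $m_t=\Phi_t(m,w^0)$ and $w=w^0+w^1$. This is the tagged particle. Both maps are measurable and depend on the paths only up to time $t$. Uniqueness gives
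\begin{equation}\label{flow}
\mu_t=\Phi_t(\mu_0,L^0),\qquad \Phi_{s+t}(m,w^0)=\Phi_t\big(\Phi_s(m,w^0),w^0_{s+\cdot}-w^0_s\big).
\end{equation}
Averaging \eqref{lip} over $L^1$ and an optimal coupling of $m,\bar m$, and using Gr\"onwall's inequality, we get
\begin{equation}\label{lipPhi}
\W\big(\Phi_t(m,w^0),\Phi_t(\bar m,\bar w^0)\big)\le\e^{(\lambda_1+\lambda_3)t}\Big(\W(m,\bar m)+2\sup_{s\le t}|w^0_s-\bar w^0_s|\Big).
\end{equation}
By \eqref{lip} and \eqref{lipPhi}, all the first moments below are finite and locally bounded in time.

\subsection{Reflection of finitely many jumps}
Let $J\subset\{0,1\}$ be such that $F=\sum_{j\in J}F_j$ satisfies $\int_0^{2\ell_0}s/F(s)\,\dd s<\infty$. Write $L=(L^0,L^1)$ and
\begin{equation}\label{const}
K=\exp\Big(8\lambda_1\int_0^{2\ell_0}\frac{s\,\dd s}{F(s)}\Big),\quad c=\frac{\lambda_1\wedge\lambda_2}{K},\quad T=\frac{\log(16K)}{c},\quad\bar\lambda=\frac{\e^{-\lambda_1T}}{64KT}.
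\end{equation}

\begin{proposition}\label{refl}
For each $r>0$ there are processes $\bar L=(\bar L^0,\bar L^1)$ and $R$, both functions of $L$, such that $\bar L$ has the law of $L$, $\bar L^j=L^j$ for $j\notin J$, $0<R\le r\vee4\ell_0$, and
\begin{equation}\label{R}
R_t=r+\int_0^t\kappa(R_s)\,\dd s+\sum_{j\in J}(L^j_t-\bar L^j_t),\qquad \E R_t\le2K\e^{-ct}r,\qquad t\le T.
\end{equation}
In particular, $\E R_T\le r/8$.
\end{proposition}

\begin{proof}
Put $\nu=\sum_{j\in J}\nu_j$ and $\vv=cr\e^{-cT}/(2\lambda_1)$. The function $F$ is nondecreasing, and hence positive on $(0,\infty)$ by the integral condition. Choose $\eta>0$ with $\int_{\{|z|\le\eta\}}z^2\,\nu(\dd z)\le F(\vv)/3$. Let $A(\rho)=\{z:\eta<|z|<\rho/2\}$ for $\rho\le2\ell_0$, and $A(\rho)=\emptyset$ otherwise.

Start $R$ at $r$ and let it follow $R'=\kappa(R)$. Whenever some $L^j$, $j\in J$, makes a jump $z\in A(R_{t-})$, let $\bar L^j$ jump by $-z$ instead, and let $R$ jump by $2z$. Otherwise $\bar L$ moves as $L$ does. Jumps larger than $\eta$ are locally finite in number, and $L^0,L^1$ never jump together. So this defines both processes, and the range and equation of $R$ are as stated.

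By symmetry, the signs of the jumps larger than $\eta$ are independent fair signs, independent of the rest of $L$. Whether one of them is reversed depends only on that rest and on the earlier signs. Hence the new signs are again independent and fair, and $\bar L$ has the law of $L$.

The process $R$ is Markov with bounded jump rate. Its generator is
\[
Gf(\rho)=\kappa(\rho)f'(\rho)+\frac12\int_{A(\rho)}\big(f(\rho+2z)+f(\rho-2z)-2f(\rho)\big)\,\nu(\dd z).
\]
Define $f$ by $f(0)=0$ and $f'(\rho)=\exp\big(-8\lambda_1\int_0^{\rho\wedge2\ell_0}s/F(s)\,\dd s\big)$. It is concave and $1/K\le f'\le1$. For $\rho\le2\ell_0$, monotonicity of $F$ and $f'$ gives $f''\le-4\lambda_1\rho f'(\rho)/F(\rho)$ almost everywhere on $[\rho/2,\rho]$. For $z\in A(\rho)$, keeping only $s\in[-|z|,0]$ in the next integral, we find
\[
f(\rho+2z)+f(\rho-2z)-2f(\rho)=\int_{-2|z|}^{2|z|}(2|z|-|s|)f''(\rho+s)\,\dd s\le-\frac{6\lambda_1\rho f'(\rho)}{F(\rho)}\,z^2.
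\]
If $\vv\le\rho\le2\ell_0$, then $\int_{A(\rho)}z^2\,\nu(\dd z)\ge\frac23F(\rho)$, so $Gf(\rho)\le-\lambda_1\rho f'(\rho)$. If $\rho>2\ell_0$, then $Gf(\rho)=-\lambda_2\rho f'(\rho)$. If $\rho<\vv$, then $Gf(\rho)\le\lambda_1\vv$. In all cases $Gf\le-cf+2\lambda_1\vv$. By Dynkin's formula,
\[
K^{-1}\E R_t\le\E f(R_t)\le\e^{-ct}r+2\lambda_1\vv/c\le2\e^{-ct}r,\qquad t\le T.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec3}

The main step is to show that two tagged particles in the same population, driven by the same noises, approach each other in mean.

\begin{proposition}\label{key}
Assume that {\rm({\bf N}$'$)} holds for the index $j$, and take $J=\{j\}$ in \eqref{const}. If $\lambda_3\le\bar\lambda$, then
\begin{equation}\label{tag}
\E|\phi_T(x,m,L)-\phi_T(y,m,L)|\le\tfrac14|x-y|,\qquad x,y\in\R,\ m\in\mathscr P_1.
\end{equation}
\end{proposition}

\begin{proof}
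Let $r=x-y>0$ and take $\bar L,R$ from Proposition \ref{refl}. Set
\[
d_t=\W\big(\Phi_t(m,L^0),\Phi_t(m,\bar L^0)\big),\qquad I_t=\lambda_3\int_0^t\e^{\lambda_1(t-s)}d_s\,\dd s.
\]
Monotonicity removes the absolute value in \eqref{tag}. What remains is a difference of two expectations, and in the second we may replace $L$ by $\bar L$. Thus, by \eqref{onesided},
\begin{equation}\label{swap}
\begin{split}
\E|\phi_T(x,m,L)-\phi_T(y,m,L)|&=\E\big[\phi_T(x,m,L)-\phi_T(y,m,\bar L)\big]\\
&\le\E R_T+\E I_T\le r/8+\E I_T.
\end{split}
\end{equation}
If $j=1$, then $\bar L^0=L^0$ and $I_T=0$, so we are done.

Let $j=0$. Take $\xi$ with law $m$ and a copy $\hat L$ of $L^1$, with $\xi,\hat L,L$ independent, and put
\[
Y_t=\phi_t(\xi,m,L^0,\hat L),\qquad\bar Y_t=\phi_t(\xi,m,\bar L^0,\hat L).
\]
Given $L$, their laws are $\Phi_t(m,L^0)$ and $\Phi_t(m,\bar L^0)$, so $\E d_t\le\E|Y_t-\bar Y_t|$. Their unconditional laws coincide, so $\E(Y_t-\bar Y_t)=0$. Their driving paths differ by $L^0-\bar L^0$, so \eqref{onesided} applies with the same $R$ and gives $Y_t-\bar Y_t\le R_t+I_t$. Therefore
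\begin{equation}\label{meanzero}
\E d_t\le\E|Y_t-\bar Y_t|=2\,\E(Y_t-\bar Y_t)^+\le4Kr+2\,\E I_t,\qquad t\le T.
\end{equation}
Since $\lambda_3\le\bar\lambda$, we have $\E I_t\le(64K)^{-1}\sup_{s\le T}\E d_s$. It follows that $\sup_{s\le T}\E d_s\le8Kr$ and $\E I_T\le r/8$. Now \eqref{swap} gives \eqref{tag}.
\end{proof}

Part (i) of Theorem \ref{thm} needs no further preparation. The next proposition is used only for parts (ii) and (iii). There both noises must be reflected, so $R$ no longer controls $Y-\bar Y$, and our substitute for \eqref{meanzero} loses a logarithm.

\begin{proposition}\label{both}
Assume {\rm({\bf N})} and take $J=\{0,1\}$ in \eqref{const}. There is $\gamma>0$, depending only on $\lambda_1,\lambda_2,\ell_0,\nu_0,\nu_1$, such that for $\lambda_3\le\gamma\wedge\bar\lambda$ the estimate \eqref{tag} holds with $\e^{-\gamma/\lambda_3}$ added on the right. Under {\rm({\bf R})}, \eqref{tag} itself holds for $\lambda_3$ below a positive threshold depending also on $\varpi$.
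\end{proposition}

\begin{proof}
Let $\lambda_3\le\bar\lambda$ and keep the preceding notation; \eqref{swap} remains valid. By symmetry, $M^j=L^j-\bar L^j$ are martingales. They have no common jumps, so $[M^0]\le[M^0+M^1]$. Davis' inequality \cite[Theorem 26.12]{Kal} states that, for a martingale $M$ starting at zero, $\E\sup_{t\le T}|M_t|$ and $\E[M]_T^{1/2}$ are comparable up to universal constants. Together with \eqref{lipPhi} and \eqref{R}, it gives
\[
\E I_T\le C_1\lambda_3\E\sup_{t\le T}|M^0_t|\le C_2\lambda_3\E\sup_{t\le T}|M^0_t+M^1_t|\le C_3\lambda_3\E\sup_{t\le T}R_t.
\]
Here the $C_i$ depend only on $\lambda_1,\lambda_2,\ell_0,T$. As $\e^{-\lambda_1t}R_t$ is a positive supermartingale, $\PP(\sup_{t\le T}R_t>a)\le\e^{\lambda_1T}r/a$. Since $R\le r\vee4\ell_0$, for every $\delta\in(0,1/\e]$ we get
\[
\E\sup_{t\le T}R_t\le r+\delta+\e^{\lambda_1T}r\log(4\ell_0/\delta).
\]
Hence
\begin{equation}\label{log}
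\E|\phi_T(x,m,L)-\phi_T(y,m,L)|\le r/8+C_4\lambda_3\big(r\log(1/\delta)+\delta\big).
\end{equation}
The first assertion is immediate if $\lambda_3=0$. Otherwise take $\gamma=1/(8C_4)$ and $\delta=\e^{-\gamma/\lambda_3}$.

Now assume ({\bf R}). Choose $r_0\le1/\e$ so small that $\theta=\varpi(\e^{\lambda_1T}r_0)$ satisfies $\theta<1$ and $\e^{\theta(1+2\lambda_1)T}5^{\theta-1}\le1/4$. Then take $\lambda_3$ so small that the right-hand side of \eqref{log}, with $r=\delta=r_0$, is at most $r_0/5$. Consider
\[
D(x)=\partial_x\phi_T(x,m,L)=\exp\int_0^Tb'\big(\phi_s(x,m,L),\Phi_s(m,L^0)\big)\,\dd s.
\]
By ({\bf R}), \eqref{lip} and $|b'|\le2\lambda_1-b'$, we have $D(x)\le\e^{\theta(1+2\lambda_1)T}D(y)^{1-\theta}$ for $|x-y|\le r_0$. Average over $y\in[x,x+r_0]$ and use Jensen's inequality:
\[
\E D(x)\le\e^{\theta(1+2\lambda_1)T}\Big(\frac1{r_0}\E\big[\phi_T(x+r_0,m,L)-\phi_T(x,m,L)\big]\Big)^{1-\theta}\le\frac14.
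\]
Integration in $x$ gives \eqref{tag}.
\end{proof}

\begin{example}\label{exa}
If one noise is $\alpha$-stable, its function $F_j$ is a multiple of $r^{2-\alpha}$, and ({\bf N}$'$) holds. To see that ({\bf N}$'$) can fail under ({\bf N}), let $a_k=2^{-3^k}$ and assign the restrictions of $z^{-2}\,\dd z$ to the shells $\{a_{k+1}<|z|\le a_k\}$ alternately to $\nu_0$ and $\nu_1$. Then $F_0(r)+F_1(r)=r$ near zero. If $\nu_j$ misses the $k$-th shell, however, then $F_j\le2a_k^3$ on $[0,a_k]$, so $\int_0^{a_k}r/F_j(r)\,\dd r\ge1/(4a_k)$. For such noises only parts (ii) and (iii) apply.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $T$ and the threshold $\lambda_3^*\le\bar\lambda$ be given by Proposition \ref{key} in case (i), and by Proposition \ref{both} otherwise. Put $\delta=0$ in cases (i) and (ii), and $\delta=\e^{-\gamma/\lambda_3}$ in case (iii).

Let $(\xi,\bar\xi)$ be an optimal coupling of $m,\bar m\in\mathscr P_1$, independent of $L$. We change first the starting point and then the population. By those propositions, \eqref{lip} and \eqref{lipPhi},
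\begin{align*}
&\E\W\big(\Phi_T(m,L^0),\Phi_T(\bar m,L^0)\big)\\
&\quad\le\E|\phi_T(\xi,m,L)-\phi_T(\bar\xi,m,L)|+\E|\phi_T(\bar\xi,m,L)-\phi_T(\bar\xi,\bar m,L)|\\
&\quad\le\big(\tfrac14+\lambda_3T\e^{(\lambda_1+\lambda_3)T}\big)\W(m,\bar m)+\delta\le\tfrac12\W(m,\bar m)+\delta.
\end{align*}
Iterate this by means of \eqref{flow} and the stationary independent increments of $L^0$, and use \eqref{lipPhi} on the last incomplete interval. As $2\e^{\lambda_3T}\le3$, we obtain
\[
\E\W\big(\Phi_t(m,L^0),\Phi_t(\bar m,L^0)\big)\le3\e^{\lambda_1T}\big(2^{-t/T}\W(m,\bar m)+\delta\big),\qquad t\ge0.
\]
The initial conditional laws are independent of $L^0$. So we may integrate over any coupling of $\mathscr L_{\mu_0}$ and $\mathscr L_{\bar\mu_0}$ and take the infimum. This proves each part for continuous $b$, with $C=3\e^{\lambda_1T}$ and $\lambda_0^*=(\log2)/T$.

Finally, if $b$ is not continuous, set $b^\vv(x,m)=\frac1{2\vv}\int_{-\vv}^\vv b(x+h,m)\,\dd h$. Since $b(x,m)-\lambda_1x$ is nonincreasing in $x$, this drift is well defined and continuous. It satisfies ({\bf H}) with the same constants. Given a solution $X$, let $X^\vv$ solve \eqref{SDE} with drift $b^\vv$ and $X^\vv_0=X_0$, and let $\mu^\vv_t$ be its conditional law. The process $\Delta=|X-X^\vv|$ is absolutely continuous. By \eqref{kappa},
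\[
\Delta_t'\le\lambda_1\Delta_t+\lambda_3\W(\mu_t,\mu_t^\vv)\quad\text{for almost every $t$ with }\Delta_t>\vv.
\]
Hence $\Delta_t\le\vv+\int_0^t(\lambda_1\Delta_s+\lambda_3\E^1\Delta_s)\,\dd s$, where $\E^1$ denotes integration under $\PP^1$. It follows that $\W(\mu_t,\mu^\vv_t)\le\E^1\Delta_t\le\vv\e^{(\lambda_1+\lambda_3)t}$. The same holds for the second solution, and letting $\vv\to0$ completes the proof.
\end{proof}

\end{document}
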